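\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman*)}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\MT}{\mathrm{MTSpin}(4)}
\newcommand{\inddiff}{\mathrm{inddiff}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\Ahat}{\hat{\mathcal{A}}}
\newcommand{\hq}{/\!\!/}
\newcommand{\circled}[1]{\raisebox{.5pt}{\textcircled{\raisebox{-.9pt}{#1}}}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
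\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{On the index difference for positive scalar curvature metrics on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hitchin's index difference in dimension four, the case left open by work of Botvinnik--Ebert--Randal-Williams and of Perlmutter. For any closed spin $4$-manifold of positive scalar curvature, we show that it is nontrivial on homotopy groups in every degree in which its target is nonzero, once sufficiently many copies of $S^2\times S^2$ have been added. We also show that this fails without stabilisation: for $S^4$ the index difference is zero on all rational homotopy groups.
\end{abstract}

\maketitle

We prove two results about the space $\cR^+(X)$ of metrics of positive scalar curvature (\emph{psc}) on a closed spin $4$-manifold $X$. One says that the \emph{index difference} detects many homotopy classes after stabilising $X$ by $S^2\times S^2$. The other says that stabilising cannot be avoided.

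\subsection*{The index difference is stably nontrivial}
Let $M$ be a closed spin $d$-manifold with a chosen psc metric. Joining any other psc metric to the chosen one by a straight line gives a path of Dirac operators with invertible endpoints. Following Hitchin \cite{Hitchin}, this defines a map
\[\inddiff\colon \cR^+(M)\longrightarrow \Omega^{\infty+d+1}\KO .\]
Botvinnik, Ebert, and Randal-Williams \cite[Theorem A]{BERW} showed that for $d\ge6$ the induced homomorphism $\pi_k(\cR^+(M))\to \KO_{k+d+1}$ is nonzero whenever its target is. A preprint of Perlmutter \cite{Perlmutter} treats $d=5$, and for $d=3$ the space $\cR^+(M)$ is contractible by Bamler--Kleiner \cite{BamlerKleiner}.

The proof in \cite{BERW} needs that connected sum with $S^n\times S^n$ does not change the homotopy type of $\cR^+(M^{2n})$. This is unavailable for $n=2$, where undoing the sum is a surgery of codimension two. We show that the conclusion nevertheless holds stably. Write $W_g\coloneqq (S^2\times S^2)^{\sharp g}$, let $\MT$ be the Thom spectrum of the negative of the universal bundle over $\mathrm{BSpin}(4)$, and let $\Ahat\colon\Omega^\infty\MT\to\Omega^{\infty+4}\KO$ be induced by the Atiyah--Bott--Shapiro orientation.

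\begin{bigthm}\label{thm:A}
Let $X$ be a closed connected spin $4$-manifold that admits a psc metric, and let $f\colon Y\to\Omega^{\infty+1}\MT$ be a pointed map from a finite complex. For all sufficiently large $g$ there is a basepoint of $\cR^+(X\sharp W_g)$ and a pointed map $\rho\colon Y\to\cR^+(X\sharp W_g)$ with $\inddiff\circ\rho\simeq\Omega\Ahat\circ f$. In particular, for fixed $k\ge0$ and all sufficiently large $g$, the homomorphism
\[\inddiff_*\colon \pi_k(\cR^+(X\sharp W_g))\longrightarrow\KO_{k+5}=\begin{cases}\bfZ&k\equiv 3 \pmod 4,\\ \bfZ/2&k\equiv4,5\pmod 8,\\ 0&\text{otherwise}\end{cases}\]
is nonzero whenever its target is.
\end{bigthm}

\begin{nrem}\,
\begin{enumerate}[leftmargin=*]
\item To our knowledge, no $4$-manifold was known for which $\inddiff_*$ is nonzero. Nontrivial classes in $\pi_*(\cR^+(X))$ have instead been found with Seiberg--Witten theory, by Ruberman \cite{Ruberman} and Auckly--Ruberman \cite{AucklyRuberman}; for $S^4$ see Kang--Park--Taniguchi \cite{KPT}. Ebert \cite{Ebert} showed that the classes of the first two papers disappear after taking products with another manifold (rationally, in positive degrees). Those of Theorem~\ref{thm:A} survive products with a Ricci-flat Bott manifold, as the index difference is multiplicative. For the larger space of metrics with invertible Dirac operator, there is a nontriviality result on surfaces due to Lockman \cite{Lockman}.
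\item A closed simply-connected spin $4$-manifold of signature zero is stably diffeomorphic to $S^4$ \cite{WallStable}. So the theorem applies to every such manifold, whether or not it has a psc metric before stabilisation.
\item The passage from an acyclic map to families of psc metrics follows \cite{BERW}. The replacement for their use of surgery invariance is new. It builds on the note \cite{KK} of Krannich and Kupers, who, extending Gay \cite{Gay}, study diffeomorphisms of a stabilised $4$-manifold by cutting out the $2$-spheres of the stabilisation and regluing by surgery. They also combine the isotopy theorems of Kreck and Quinn with Galatius--Randal-Williams' stable homology in dimension four. We apply both ideas to diffeomorphisms decorated with paths of psc metrics.
\end{enumerate}
\end{nrem}

\subsection*{Stabilisation is necessary}
The statement of \cite[Theorem A]{BERW} itself is false for $d=4$.

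\begin{bigthm}\label{thm:B}
Let $X$ be a closed spin $4$-manifold with the rational homology of $S^4$. For every $k\equiv3\pmod 4$ and every basepoint, the homomorphism $\inddiff_*\colon\pi_k(\cR^+(X))\to\KO_{k+5}\cong\bfZ$ is zero.
\end{bigthm}

\begin{nrem}
The proof is a relative version of Bauer--Furuta's proof of Donaldson's theorem \cite{BauerFuruta}, which Baraglia \cite{Baraglia} has carried out for bundles over a closed base. We obtain no upper bound on the number $g$ needed in Theorem~\ref{thm:A}.
\end{nrem}

The two proofs are independent of each other, and we begin with that of Theorem~\ref{thm:A}.

\subsection*{Proof of Theorem~\ref{thm:A}}
Every boundary component of a compact $4$-manifold $M$ carrying a metric below is identified with $S^3$ or $S^1\times S^2$. We give it the unit round metric or the product of two such. Let $\cR(M)$ be the space of psc metrics that are of product form with this boundary value on a collar, and put $\Gamma(M)\coloneqq\pi_0(\Diff_\partial(M))$. Write $W_{g,1}$ for the complement of an open disc in $W_g$. We will use the following two results.

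\begin{enumerate}[leftmargin=*]
\item[(S)] If $N$ is obtained from $C$ by filling a boundary component with $D^4$ or $S^1\times D^3$, then extension by a standard psc metric on the filling is a weak equivalence $\cR(C)\to\cR(N)$. This is the surgery theorem of Chernysh and Walsh \cite{Chernysh,Walsh}; see \cite[Theorem 1.2]{EbertFrenck}.
\item[(Q)] A class in $\Gamma(W_{g,1})$ that acts trivially on $\oH_2$ becomes trivial after boundary connected sum with sufficiently many copies of $W_{1,1}$. This combines \cite[Theorem 1]{Kreck}, \cite[Theorem 1.4]{Quinn} as corrected in \cite{GGHKP}, and \cite[Proposition 3.7]{Giansiracusa}; see the proof of \cite[Theorem B]{KK}.
\end{enumerate}

The map $\rho$ will be extracted from a diagram
\[\begin{tikzcd}[column sep=1.2cm]
&T_\infty\arrow[d,"\circled{1}"]&\\
F\arrow[r]\arrow[ur,dashed,"\circled{3}"]&B_\infty\arrow[r,"\circled{2}"]&\Omega^\infty_0\MT
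\end{tikzcd}\]
whose row is a fibre sequence. We construct its three labelled maps in turn. Most of the work goes into the last.

\subsubsection*{\circled{1}}
Let $D^2\subset S^2$ be a hemisphere, and consider the tubes $A=S^2\times D^2$ and $A'=D^2\times S^2$ in $S^2\times S^2$. Let $K$ be the complement of two open $4$-discs disjoint from $A\cup A'$, viewed as a cobordism from $S^3$ to itself. Fix a rotationally symmetric metric of nonnegative curvature on $D^2$ that is a product over the unit circle near the boundary. A metric is \emph{standard} on a tube if it is the product of this metric with the unit round metric on $S^2$. Suppressing collars, a psc metric on $M$ that is standard on a tube is the same as an element of $\cR(C)$, where $C$ is the complement of the interior of the tube.

\begin{lem}\label{lem:flip}
There is a path $h_t$ in $\cR(K)$ such that $h_0$ is standard on $A$ and $h_1$ is standard on $A'$.
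\end{lem}

\begin{proof}
Let $r$ be the round metric on $S^2$ and $\tau$ the double of the metric on $D^2$. Then $r\times\tau$ is psc and standard on $A$, and $\tau\times r$ is psc and standard on $A'$. We can join $r\times\tau$ to $r\times r$ through psc metrics: scale the second factor up by a large constant, interpolate linearly in that factor, and scale back down. The same holds for $\tau\times r$.

Now apply (S) to the two discs, in the complement of $A$ and of $A'$ respectively. This deforms the two metrics to extensions of metrics $h_0,h_1\in\cR(K)$ that are standard on $A$ and on $A'$. These lie in the same path component, since $\cR(K)\to\cR(S^2\times S^2)$ is injective on $\pi_0$ by (S).
\end{proof}

Let $M_g\coloneqq D^4\cup K_1\cup\dots\cup K_g\cong W_{g,1}$, where the $K_i$ are copies of $K$, with tubes $A_i$ and $A_i'$. Choose $x_0\in\cR(D^4)$ and let $x_g\coloneqq x_0\cup h_0\cup\dots\cup h_0\in\cR(M_g)$. Extending metrics by $h_0$ and diffeomorphisms by the identity gives maps between the fibre sequences
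\[\cR(M_g)\longrightarrow T_g\coloneqq\cR(M_g)\hq\Diff_\partial(M_g)\longrightarrow B_g\coloneqq\BDiff_\partial(M_g).\]
On homotopy colimits we get a fibre sequence $\cR_\infty\to T_\infty\to B_\infty$, based at the $x_g$. Its second map is \circled{1}.

\subsubsection*{\circled{2}}
Let $X^\circ$ be the complement of an open disc in $X$. By (S) there is a metric $\xi\in\cR(X^\circ)$. Gluing in $(X^\circ,\xi)$ gives a bundle over $B_g$ with fibre $X\sharp W_g$, and a fibrewise psc metric on its pullback to $T_g$. This is a spin bundle, since the space of spin structures on $M_g$ relative to the boundary is contractible. Its Pontryagin--Thom map $B_g\to\Omega^\infty\MT$ depends on $X$ only up to translation. Translated into the component of the basepoint, these maps assemble to
\[\alpha\colon B_\infty\longrightarrow\Omega^\infty_0\MT,\]
which is \circled{2}. By Galatius--Randal-Williams \cite[Theorem 1.5]{GRW}, applied to $\mathrm{BSpin}(4)\to\mathrm{BO}(4)$, the map $\alpha$ is \emph{acyclic}: its homotopy fibre $F$ has the integral homology of a point.

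By the family index theorem (see \cite[Section 3]{BERW}), $\Ahat\circ\alpha$ represents the family index of the $X\sharp W_g$-bundle over any finite complex mapping to $B_g$. The translation has no effect here, because the fibre has a psc metric and so has index zero.

\subsubsection*{\circled{3}}
For a manifold $M$ with a metric $x\in\cR(M)$, set
\[G(M)\coloneqq\pi_1(\cR(M)\hq\Diff_\partial(M),x).\]
Its elements are homotopy classes of pairs $(\varphi,\omega)$ consisting of a diffeomorphism $\varphi$ and a path $\omega$ in $\cR(M)$ from $x$ to $\varphi_*x$. As for any fibration, $G(M)$ acts on the groups $\pi_k(\cR(M),x)$ for $k\ge1$, which we denote collectively by $\pi_*(\cR(M))$. There is an exact sequence
\begin{equation}\label{equ:exact}
\pi_1(\cR(M),x)\longrightarrow G(M)\longrightarrow\Gamma(M),
\end{equation}
whose first map is equivariant for conjugation on $G(M)$. All of this is natural under gluing on a manifold with a fixed psc metric. The next lemma is our version of the surgery step in \cite{KK}.

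\begin{lem}\label{lem:kernel}
Let $N=C\cup (S^1\times D^3)$, fix $x\in\cR(C)$, and let $U(C)$ be the kernel of $G(C)\to G(N)$. Then
\begin{enumerate}
\item $U(C)$ acts trivially on $\pi_*(\cR(C))$,
\item $U(C)$ commutes with the kernel of $G(C)\to\Gamma(C)$,
\item $U(C)$ surjects onto the kernel of $\Gamma(C)\to\Gamma(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi_*(\cR(C))\to\pi_*(\cR(N))$ is equivariant, and it is an isomorphism by (S). This gives (i), and (ii) follows from (i) and \eqref{equ:exact}.

For (iii), let $\varphi\in\Diff_\partial(C)$ and let $\varphi_t$ be an isotopy in $\Diff_\partial(N)$ from the identity to $\varphi$. The path $(\varphi_t)_*x$ in $\cR(N)$ has its endpoints in $\cR(C)$. By (S) it is homotopic relative to them to a path $\omega$ in $\cR(C)$. The image of $(\varphi,\omega)$ in $G(N)$ is the class of $(\varphi_1,(\varphi_t)_*x)$, which is trivial.
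\end{proof}

Let $e_i,f_i\in\oH_2(M_g)$ be the classes of the cores of $A_i$ and $A_i'$. We call them \emph{basis vectors}; they span the $i$th hyperbolic summand. Let $\OO_g$ be the automorphism group of the intersection form and $\OO_\infty\coloneqq\bigcup_g\OO_g$. By (Q), the group $\pi_1(B_\infty)$ is a subgroup of $\OO_\infty$.

For $u\cdot u=u\cdot v=0$ there is the Eichler transformation
\[E(u,v)(z)\coloneqq z+(z\cdot u)v-(z\cdot v)u-\tfrac12(v\cdot v)(z\cdot u)u.\]
It satisfies $E(u,v+w)=E(u,v)E(u,w)$ and $aE(u,v)a^{-1}=E(au,av)$ for $a\in\OO_\infty$. If $v\cdot v=0$, then also $E(v,u)=E(u,v)^{-1}$. Write $[a,b]=aba^{-1}b^{-1}$. If $u,v,w$ are basis vectors in three different summands and $w'$ is the basis vector dual to $w$, then $E(w',v)$ fixes $u$ and sends $w$ to $w+v$. Hence
\begin{equation}\label{equ:steinberg}
[E(w',v),E(u,w)]=E(u,v).
\end{equation}
Let $\EO\subset\OO_\infty$ be generated by the $E(u,v)$ for basis vectors $u,v$ in different summands. The following form of Whitehead's lemma is well known.

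\begin{lem}\label{lem:algebra}
The group $\EO$ contains the commutator subgroup of $\OO_\infty$. Any subgroup of $\OO_\infty$ that is normalised by $\EO$ and contains one of the generators of $\EO$ contains $\EO$.
\end{lem}

\begin{proof}
The second claim follows by repeated use of \eqref{equ:steinberg} and $E(v,u)=E(u,v)^{-1}$.

For any $n$, relation \eqref{equ:steinberg} and additivity show that $\EO$ is generated by the $E(u,v)$ with $u\in\{e_n,f_n\}$ and $v$ any vector orthogonal to the $n$th summand. This set is preserved under conjugation by $\OO_{n-1}$, so $\EO$ is normal in $\OO_\infty$. The elements $E(e_i,f_j)$ generate the copy of $\mathrm{SL}_\infty(\bfZ)$ that acts in the usual way on the $e_i$ and dually on the $f_i$. So $\EO$ contains all even permutations of the summands. Given $a,b\in\OO_g$, choose such a permutation $\sigma$ that moves the first $g$ summands off themselves. Then $a$ commutes with $\sigma b\sigma^{-1}$, so $\OO_\infty/\EO$ is abelian.
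\end{proof}

To realise the generators we use a construction of Wall \cite{WallDiffeo}.
\begin{enumerate}[leftmargin=*]
\item[(W)] Let $V\cong W_{m,1}$ be decomposed into summands as above, and let $u,v$ be basis vectors in different summands. There is a diffeomorphism of $V$ that induces $E(u,v)$, is the identity on $\partial V$ and on the tube around $u$, and becomes isotopic to the identity relative to $\partial V$ when that tube is replaced by $S^1\times D^3$.
\end{enumerate}
It is the end of an ambient isotopy of the surgered manifold that carries $S^1\times D^3$ around a loop of embeddings sweeping out the class $\pm v$. The loop closes up with the correct framing because that manifold is spin.

Write $G_\infty\coloneqq\pi_1(T_\infty)=\operatorname{colim}_g G(M_g)$, and let $I_n\subset\pi_*(\cR_\infty)$ be the image of $\pi_*(\cR(M_n))$. The $I_n$ increase and exhaust $\pi_*(\cR_\infty)$. We need two submanifolds of $M_g$.

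First, let $C_g$ be the complement of the interior of the first tube $A_1$. Since $x_g$ is standard on $A_1$, we have groups $U(C_g)\subset G(C_g)$. They are compatible with increasing $g$ and map to $G_\infty$.

Second, choose an arc in $K$ that joins the two boundary spheres, misses both tubes, and fits together with its copies. Let $V_g\subset C_g$ be the complement in $K_2\cup\dots\cup K_g$ of a neighbourhood of these arcs. Then $V_g\cong W_{g-1,1}$, and $V_{g+1}$ is the boundary connected sum of $V_g$ with $W_{1,1}$. So (Q) applies to the sequence of the $V_g$.

\begin{lem}\label{lem:lifts}
Let $2\le j<n$, $u\in\{e_n,f_n\}$, and $v\in\{e_j,f_j\}$. There is an element $w(u,v)\in G(C_n)$ such that
\begin{enumerate}
\item its image in $\Gamma(C_n)$ comes from a class in $\Gamma(V_n)$ that induces $E(u,v)$,
\item its image in $G_\infty$ acts trivially on $I_{n-1}$.
\end{enumerate}
Moreover, the image of $G_\infty\to\OO_\infty$ contains $\EO$.
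\end{lem}

\begin{proof}
Suppose first that $u=e_n$. Let $C'\subset C_n$ and $M'\subset M_n$ be the complements of the interior of $A_n$. Define $U(C')$ and $U(M')$ with respect to the boundary component $\partial A_n$. Applying (W) to $V_n$ gives a diffeomorphism of $C'$, which lifts to $U(C')$ by Lemma~\ref{lem:kernel}(iii). Let $w(u,v)$ be the image of this lift in $G(C_n)$. It satisfies (i).

The image of the lift in $G(M')$ lies in $U(M')$, so it acts trivially on $\pi_*(\cR(M'))$ by Lemma~\ref{lem:kernel}(i). Since $h_0$ is standard on $A_n$, the stabilisation map $\cR(M_{n-1})\to\cR(M_n)$ factors through $\cR(M')$. This gives (ii).

For $u=f_n$, run the same argument with the tube $A_n'$, the basepoint $x_{n-1}\cup h_1$, and the stabilisation map $y\mapsto y\cup h_1$. Then transport the resulting element to the basepoint $x_n$ along the path $x_{n-1}\cup h_t$ provided by Lemma~\ref{lem:flip}. This path lies in $\cR(C_n)$, and transport along it does not change the image in $\Gamma(C_n)$. As $y\mapsto y\cup h_t$ is a homotopy between the two stabilisation maps, transport also identifies their images on homotopy groups. So (i) and (ii) hold again.

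Finally, the same construction with $M_n$ in place of both $C_n$ and $V_n$ lifts $E(u,v)$ to $G(M_n)$ for all $1\le j<n$. These elements generate $\EO$.
\end{proof}

An element of $\EO$ may thus be lifted so as to act trivially on any given $I_n$, but the lift depends on $n$. The key point is that this dependence can be removed. We do so by taking a commutator, much as in the proof that the Steinberg group is a central extension.

\begin{prop}\label{prop:key}
Let $Z\subset G_\infty$ be the kernel of the action on $\pi_*(\cR_\infty)$. The image of $Z$ in $\OO_\infty$ contains $\EO$.
\end{prop}

\begin{proof}
By (W) and Lemma~\ref{lem:kernel}(iii), there is an element $\ell\in U(C_2)$ that induces $E(e_1,f_2)$ on $\oH_2(M_2)$. For $n\ge4$, define elements of $G(C_n)$ by
\[\gamma_n\coloneqq[w(f_n,e_3),w(e_n,e_2)^{-1}]\qquad\text{and}\qquad b_n\coloneqq[\gamma_n,\ell].\]
By \eqref{equ:steinberg}, $\gamma_n$ induces $E(e_2,e_3)$, and then $b_n$ induces $E(e_1,e_3)$. The element $\gamma_n$ acts trivially on $I_{n-1}$ by Lemma~\ref{lem:lifts}(ii). The element $\ell$ maps $I_{n-1}$ bijectively to itself, because it comes from $G(M_{n-1})$. Hence $b_n$ acts trivially on $I_{n-1}$.

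We claim that the image of $b_n$ in $G_\infty$ is independent of $n$. Let $m,n\ge4$ and $g\ge m,n$. By Lemma~\ref{lem:lifts}(i), the image of $\gamma_n^{-1}\gamma_m$ in $\Gamma(C_g)$ comes from a class in $\Gamma(V_g)$, and this class acts trivially on homology. By (Q) it is trivial once $g$ is large enough. Then $\gamma_n^{-1}\gamma_m$ commutes with $\ell\in U(C_g)$ by Lemma~\ref{lem:kernel}(ii). This means that $b_m=b_n$ in $G(C_g)$, which proves the claim.

The common image of the $b_n$ acts trivially on every $I_{n-1}$, so it lies in $Z$. Thus the image of $Z$ contains $E(e_1,e_3)$. It is normalised by $\EO$, since $Z$ is normal in $G_\infty$ and the image of $G_\infty$ contains $\EO$. Now apply Lemma~\ref{lem:algebra}.
\end{proof}

The following provides \circled{3}.

\begin{prop}\label{prop:section}
The map $F\to B_\infty$ has a pointed lift to $T_\infty$.
\end{prop}

\begin{proof}
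Let $T'$ be the basepoint component of the homotopy pullback of $T_\infty$ to $F$, and let $Z'\subset\pi_1(T')$ be the preimage of $Z$. As $F$ is acyclic, $\pi_1(F)$ is perfect. Its image in $\pi_1(B_\infty)\subset\OO_\infty$ therefore lies in $\EO$ by Lemma~\ref{lem:algebra}, and so lifts to $Z$ by Proposition~\ref{prop:key}. Since $\pi_1(T')$ surjects onto $\pi_1(F)\times_{\pi_1(B_\infty)}G_\infty$, it follows that $Z'\to\pi_1(F)$ is surjective.

Let $T''\to T'$ be the covering with fundamental group $Z'$. The homotopy fibre $L$ of $T''\to F$ is connected, and it covers the basepoint component of $\cR_\infty$. So $\pi_k(L)$ is a subgroup of $\pi_k(\cR_\infty)$ for $k\ge1$, and $\pi_1(T'')=Z'$ acts trivially on it. In particular $\pi_1(L)$ is abelian, and $T''\to F$ has a Moore--Postnikov tower of principal fibrations \cite[Theorem 4.71]{Hatcher}. The obstructions to a pointed section lie in the groups $\oH^{k+1}(F,*;\pi_k(L))$ with constant coefficients. These vanish because $F$ is acyclic.
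\end{proof}

\medskip

It remains to construct $\rho$ and compute its index difference. We use the relative family index from \cite[Section 3]{BERW}. A bundle of closed spin $4$-manifolds over a finite complex $P$, with a fibrewise psc metric over a subcomplex $P'$, has an index in $\KO^{-4}(P,P')$. This class is natural, and it maps to the family index in $\KO^{-4}(P)$. For the trivial bundle over the reduced cone $(CY,Y)$ it is the index difference of the given family of metrics. Sign conventions do not matter, since $f$ may be replaced by its loop inverse.

Replace $\alpha$ by a fibration and pass to singular complexes, so that $F\subset B_\infty$ is a subcomplex on which $\alpha$ is constant. Composing $f$ with the connecting map $\Omega^{\infty+1}\MT\to F$ gives a map of pairs
\[j\colon (CY,Y)\longrightarrow(B_\infty,F)\]
such that $\alpha\circ j$ is adjoint to $f$. Choose a finite subcomplex $F_0\subset F$ containing $j(Y)$. The suspension $\Sigma F$ is simply-connected and acyclic, hence contractible. By compactness, there is a finite subcomplex $F_1\supset F_0$ of $F$ such that $\Sigma F_0\to\Sigma F_1$ is nullhomotopic. Choose a finite subcomplex $P\subset B_\infty$ containing $F_1$ and $j(CY)$.

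For all large $g$, the inclusion of $P$ and the lift \circled{3} over $F_1$ factor compatibly, up to homotopy, through $B_g$ and $T_g$. This gives an $X\sharp W_g$-bundle over $P$ with a fibrewise psc metric over $F_1$. Pulling back along $j$ and trivialising the bundle over the cone yields a map
\[\rho\colon Y\longrightarrow\cR^+(X\sharp W_g),\]
pointed at $x_g\cup\xi$.

There are two classes in $\KO^{-4}(P,F_1)$: the relative index $\beta$, and the class $\beta'$ represented by $\Ahat\circ\alpha$. Under $\KO^{-4}(CY,Y)\cong\widetilde{\KO}{}^{-5}(Y)$, their pullbacks along $j$ are $\inddiff\circ\rho$ and $\Omega\Ahat\circ f$. They have the same image in $\KO^{-4}(P)$ by the index theorem, so $\beta-\beta'$ is the coboundary of a class in $\widetilde{\KO}{}^{-5}(F_1)$. That class restricts to zero on $F_0$, so $\beta$ and $\beta'$ agree on $(P,F_0)$. Since $j$ factors through this pair, we conclude that $\inddiff\circ\rho\simeq\Omega\Ahat\circ f$.

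For the last claim of Theorem~\ref{thm:A}, take $Y=S^k$. We need that $\Ahat_*\colon\pi_{k+1}(\MT)\to\KO_{k+5}$ is nonzero whenever its target is, and this follows as in \cite[Section 5]{BERW}. If $k+5=4s$, the Hurewicz and Thom isomorphisms identify the rationalised source with $\oH_{4s}(\mathrm{BSpin}(4);\bfQ)$. The map is then a nonzero multiple of evaluation on the $\hat A$-class of degree $4s$. This class is nonzero: its restriction to $\mathrm{BSpin}(2)$ is the term of order $2s$ in $\frac{x/2}{\sinh(x/2)}$, and none of these terms vanish. If $k+5\equiv1,2\pmod 8$, precompose with the bottom cell $S^{-4}\to\MT$. This gives the unit map $\pi^s_{k+5}\to\KO_{k+5}$, which is surjective by \cite[Theorem 1.2]{Adams}. \qed

\begin{rem}
Proposition~\ref{prop:section} is also an existence result for families. Consider a $W_{g,1}$-bundle with trivialised boundary over a finite complex $Y$, and suppose that $Y\to B_g\to\Omega_0^\infty\MT$ is nullhomotopic. Then the classifying map lifts to $F$, hence to $T_{g'}$ for some $g'$. So the bundle admits a fibrewise psc metric after finitely many fibrewise stabilisations.
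\end{rem}

\subsection*{Proof of Theorem~\ref{thm:B}}
Write $k+1=2m$. Represent a class in $\pi_k(\cR^+(X))$ by a family of Riemannian metrics, parametrised by $b\in D^{2m}$, that is psc over the boundary. The complexification of its index difference is the index in $\mathrm{K}^0(D^{2m},\partial D^{2m})$ of the chiral Dirac operators $D_b^+$. Complexification is injective on $\KO_{k+5}\cong\bfZ$, so it suffices to show that this index vanishes.

Consider the Seiberg--Witten map of the spin structure in Coulomb gauge,
\[l_b+c_b\colon L^2_4(\ker d^*)\oplus L^2_4(S^+)\longrightarrow L^2_3(\Lambda^+)\oplus L^2_3(S^-).\]
Here $l_b=d^+\oplus D_b^+$ and $c_b(a,\phi)=(-q(\phi),a\cdot\phi)$, with $q$ the usual quadratic map. It is equivariant for the action of $S^1$ on spinors, and $d^+$ is an isomorphism because $b_1(X)=b_2^+(X)=0$. We use three standard facts (see \cite{Morgan,BauerFuruta}): the map $c_b$ is compact; the zeros of $l_b+c_b$ are bounded, uniformly in $b$; and for a psc metric the only zero is the origin.

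Attach a collar $\partial D^{2m}\times[0,1]$ to the parameter disc, and extend the family over it by $l_b+\tau c_b$, with $\tau$ decreasing from $1$ to $0$. No new zeros appear. For $\tau>0$ this follows by rescaling, as $c_b$ is quadratic, and for $\tau=0$ it holds because $l_b$ is invertible. Denote the extended family over the enlarged disc $D$ by $l+c$. Over $\partial D$ it is the linear isomorphism $l$.

Trivialise the target Hilbert bundle over $D$, respecting its two summands. Choose $R$ larger than the norm of every zero. As $l$ is Fredholm and $c$ is compact, $l+c$ is proper on the bundle of closed balls of radius $R$. So its norm on the bounding spheres is at least some $\varepsilon>0$. Choose a finite-dimensional subspace $V=V_\bfR\oplus V_\bfC$ of the target, compatible with the two summands and with $V_\bfC$ complex of dimension $r\ge m$, such that
\begin{enumerate}
\item $V$ is transverse to the image of every $l_b$,
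\item the values of $c$ on these balls are within $\varepsilon/2$ of $V$.
\end{enumerate}
Then $U\coloneqq l^{-1}(V)=U_\bfR\oplus U_\bfC$ is a vector bundle over $D$. The equivariant map $\mu\coloneqq l+\mathrm{pr}_V\circ c\colon U\to V$ has no zeros on the spheres of radius $R$. On the fixed subbundle $U_\bfR$ it is the isomorphism $d^+$, and over $\partial D$ it is the isomorphism $l$.

Lengthen the collar and change the inner product on $U$ over the new part, so that $l$ becomes an isometry over $\partial D$. Using $l$ to trivialise $U$ there, both $U$ and $\mu$ descend to $D/\partial D=S^{2m}$. The index in question is now $[U_\bfC]-[V_\bfC]\in\widetilde{\mathrm{K}}{}^0(S^{2m})$.

Since $U$ and $V$ have the same rank, $\mu$ pulls the Thom class of $V$ in $S^1$-equivariant Borel cohomology back to an integer multiple $\delta$ of the Thom class of $U$. Restrict this identity to the fixed subbundles, on which $\mu$ is a linear isomorphism. This compares the equivariant Euler classes of $V_\bfC$ and $U_\bfC$:
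\[t^r=\delta\cdot\big(t^r+c_m(U_\bfC)\,t^{r-m}\big)\quad\text{in}\quad\oH^*_{S^1}(S^{2m})=\oH^*(S^{2m})[t].\]
Thus $\delta=1$ and $c_m(U_\bfC)=0$. The Chern class $c_m$ is injective on $\widetilde{\mathrm{K}}{}^0(S^{2m})$, so the index vanishes. \qed

\begin{thebibliography}{GGH+23}

\bibitem[Ada66]{Adams} J.~F.~Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[AR25]{AucklyRuberman} D.~Auckly and D.~Ruberman, \emph{Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg--Witten theory}, arXiv:2501.11892.

\bibitem[BK19]{BamlerKleiner} R.~Bamler and B.~Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem[Bar21]{Baraglia} D.~Baraglia, \emph{Constraints on families of smooth 4-manifolds from Bauer--Furuta invariants}, Algebr. Geom. Topol. \textbf{21} (2021), 317--349.

\bibitem[BF04]{BauerFuruta} S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants. I}, Invent. Math. \textbf{155} (2004), 1--19.

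\bibitem[BERW17]{BERW} B.~Botvinnik, J.~Ebert, and O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature}, Invent. Math. \textbf{209} (2017), 749--835.

\bibitem[Che04]{Chernysh} V.~Chernysh, \emph{On the homotopy type of the space $\mathcal R^+(M)$}, arXiv:math/0404235.

\bibitem[Ebe25]{Ebert} J.~Ebert, \emph{Cancellation properties for exotic 4-dimensional positive scalar curvature metrics}, arXiv:2505.16542.

\bibitem[EF21]{EbertFrenck} J.~Ebert and G.~Frenck, \emph{The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. \textbf{27} (2021), Paper No.~37.

\bibitem[GGH+23]{GGHKP} D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal, and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem[GRW17]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017), 127--204.

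\bibitem[Gay21]{Gay} D.~Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos twins}, arXiv:2102.12890.

\bibitem[Gia08]{Giansiracusa} J.~Giansiracusa, \emph{The stable mapping class group of simply connected 4-manifolds}, J. Reine Angew. Math. \textbf{617} (2008), 215--235.

\bibitem[Hat02]{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hit74]{Hitchin} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem[KPT26]{KPT} S.~Kang, J.~Park, and M.~Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem[KK21]{KK} M.~Krannich and A.~Kupers, \emph{On Torelli groups and Dehn twists of smooth 4-manifolds}, arXiv preprint, 2021.

\bibitem[Kre79]{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. \textbf{763}, Springer, 1979, 643--663.

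\bibitem[Loc26]{Lockman} S.~Lockman, \emph{A non-trivial index difference on surfaces of genus at least 3}, arXiv:2606.12283.

\bibitem[Mor96]{Morgan} J.~Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press, 1996.

\bibitem[Per17]{Perlmutter} N.~Perlmutter, \emph{Parametrized Morse theory and positive scalar curvature}, arXiv:1705.02754.

\bibitem[Qui86]{Quinn} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem[Rub01]{Ruberman} D.~Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. \textbf{5} (2001), 895--924.

\bibitem[Wal64a]{WallDiffeo} C.~T.~C.~Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem[Wal64b]{WallStable} C.~T.~C.~Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

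\bibitem[Wal13]{Walsh} M.~Walsh, \emph{Cobordism invariance of the homotopy type of the space of positive scalar curvature metrics}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2475--2484.

\end{thebibliography}

\end{document}
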